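\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\n}{\mathbf n}
\newcommand{\mc}{\mathcal}
\newcommand{\wti}{\widetilde}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\touch}{\operatorname{Touch}}

\title[Jacobi fields on limit hypersurfaces]{Jacobi fields on limits of free boundary minimal hypersurfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
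We give a short proof of Z.~Wang's theorem that a higher multiplicity limit of almost properly embedded free boundary minimal hypersurfaces, with bounded area and Morse index, carries a positive Jacobi field. The points where the limit touches the ambient boundary are handled by a weak Harnack inequality for the height function. It follows from one application of Green's identity, in the same way in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
Let $(M^{n+1},\partial M,g)$ be a compact Riemannian manifold with boundary, where $3\le n+1\le 7$. We write $\mc M(\Lambda,I)$ for the class of almost properly embedded free boundary minimal hypersurfaces of area at most $\Lambda$ and Morse index at most $I$. The interior of such a hypersurface may touch $\partial M$; definitions are given in \S\ref{sec:pre}.

Compactness theorems for free boundary minimal hypersurfaces were proved by Fraser--Li \cite{FL} under curvature and topological assumptions, and by Guang--Li--Zhou \cite{GLZ} in the stable case. Ambrozio--Carlotto--Sharp \cite{ACS} treated bounded index in the properly embedded setting and constructed Jacobi fields on the limit, as Sharp \cite{Sh} had done for closed hypersurfaces. Guang--Wang--Zhou \cite{GWZ} allowed touching. They showed that every sequence in $\mc M(\Lambda,I)$ subconverges smoothly away from finitely many points, and they found a Jacobi field when the multiplicity is one. The remaining case was settled by Wang, and our purpose is to give a simpler proof of that result.

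\begin{theorem}[{\cite[Theorem 1.1]{Wa}}]\label{thm:main}
Suppose that $\Sigma_k\in\mc M(\Lambda,I)$ converge to $\Sigma\in\mc M(\Lambda,I)$, locally smoothly away from a finite set, with multiplicity $m\geq2$. Then $\Sigma$ carries a positive Jacobi field.
\end{theorem}

As in \cite{Wa}, the Jacobi field lives on the two-sided double cover when $\Sigma$ is one-sided. Together with \cite[Theorems 1.1 and 1.2]{GWZ} and the bumpy metric theorem (\cite[Theorem 9]{ACS}, in the form given in \cite[\S2]{GWZ}), Theorem \ref{thm:main} has the following known consequence.

\begin{corollary}[\cite{Wa}]
For a generic metric on $M$, the set $\mc M(\Lambda,I)$ is finite.
\end{corollary}

\begin{remark}
Once the convergence is given, our proof uses neither the index bound nor the restriction $n+1\le7$; see Theorem \ref{thm:jacobi}. It also covers multiplicity one; see Remark \ref{rem:one}. No result of \cite{Wa}, \cite{GWZ} or \cite{ACS} is used in it.
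\end{remark}

\subsection{Harnack inequality}
The difficulty lies at a point $p$ where the interior of $\Sigma$ touches $\partial M$, because components of $\partial\Sigma_k$ may collapse there. Let $d$ be the signed distance to $\Sigma$, with the sign chosen so that $\nabla d(p)$ points into $M$. The maximum principle bounds $d$ on $\Sigma_k$ from above, but not from below.

In \cite{Wa} the lower bound is obtained by using the index bound and curvature estimates to cut the steep parts out of $\Sigma_k$. This leaves a graph over a disk with holes. A Harnack inequality for such graphs is then proved by an induction over clusters of holes, with separate arguments for $n=2$ and $n\ge3$.

We remove nothing and integrate over $\Sigma_k$ itself. Our estimate (Theorem \ref{thm:harnack}) says that if $d\le\tau$ on $\Sigma_k$ near $p$, then
\begin{equation}\label{eq:intro}
R^{-n}\int_{\Sigma_k\cap B(p;3R)}\sqrt{|d|}\le C\sqrt\tau
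\end{equation}
for each small $R\ge\sqrt\tau$ such that $\Sigma_k$ has small slope in $B(p;4R)\setminus B(p;R)$. The constant does not depend on $R$.

Here is the reason. The function $f=\sqrt{2\tau-d}$ is almost superharmonic on $\Sigma_k$, and its conormal derivative along $\partial\Sigma_k$ has the favorable sign. Since $\partial M$ is tangent to $\Sigma$ at $p$, we have $f\le C\sqrt\tau$ on $B(p;\sqrt\tau)$. Testing against a Green function of $\mathbb R^n$, smoothed at the scale $\sqrt\tau$, carries this bound to the scale $R$. The test function produces errors where $\Sigma_k$ is steep, and the concavity of the square root absorbs them pointwise.

\subsection{Outline of the proof of Theorem \ref{thm:main}}
Away from a finite set $\mc W$, the hypersurface $\Sigma_k$ consists of graphs $u_k^1<\dots<u_k^m$ over $\Sigma$. We divide them by the largest height $\tau_k$ attained outside small balls around $\mc W$. The maximum principle and \eqref{eq:intro} show that the limits of $u_k^i/\tau_k$ are bounded. Hence they extend across $\mc W$ as Jacobi fields, and one of them is non-zero. Because there are two disjoint sheets, $\Sigma$ is stable, so this Jacobi field has a sign.

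Several ingredients come from earlier work. Obtaining Jacobi fields from normalized heights is the method of Simon \cite{Si}, as used in \cite{Sh,ACS}. The quadratic lower bound for $d$ and the control of the top sheet are ideas of \cite{GWZ}. The normalization, the role of the scale $\sqrt\tau$, and the passage from stability to positivity appear in \cite{Wa}. In place of the minimal foliations of \cite{Wh,ACS} we use a standard weighted maximum principle. Concave powers of supersolutions are a device of Moser \cite{Mo}, and our test function is a variant of the one in the mean value inequality of Michael--Simon \cite{MS}. What we add is the use of these last two tools to prove \eqref{eq:intro}. For a different intrinsic argument near $\partial M$, which estimates the tilt of stable hypersurfaces, see \cite{BLPS}.

\vspace{1em}
Section \ref{sec:pre} fixes notation and records the inequalities satisfied by $d$. Section \ref{sec:harnack} contains the maximum principle and the statement of the Harnack inequality. We deduce Theorem \ref{thm:main} in Section \ref{sec:jacobi} and prove the Harnack inequality in Section \ref{sec:proof}. The standard linearization of the graph equation is recalled in Appendix \ref{sec:graph}.

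\section{Preliminaries}\label{sec:pre}
From now on $n\ge2$ is arbitrary. We regard $M$ as a domain in a closed Riemannian manifold $\wti M^{n+1}$, and $\nu$ denotes the outward unit normal of $\partial M$. Geodesic balls of $\wti M$ are written $B(p;t)$. When the center $p$ is understood, we put $r=\dist_{\wti M}(\cdot,p)$.

\begin{definition}
A \emph{free boundary minimal hypersurface} is a smooth compact embedded hypersurface $\Gamma\subset M$ with zero mean curvature, such that $\partial\Gamma\subset\partial M$ and the outward conormal of $\partial\Gamma$ is $\nu$. The \emph{touching set} $\touch(\Gamma)=(\Gamma\setminus\partial\Gamma)\cap\partial M$ may be non-empty; this is the meaning of \emph{almost properly embedded}.
\end{definition}

Fix a free boundary minimal hypersurface $\Sigma$. All our arguments take place in a tubular neighborhood of $\Sigma$. By treating each component separately, and lifting to the double cover of this neighborhood in the one-sided case, we may assume that $\Sigma$ is connected and has a unit normal $\n$. The second variation of area is
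\[
Q(\xi,\zeta)=\int_\Sigma\Big(\langle\nabla\xi,\nabla\zeta\rangle-\big(\ric(\n,\n)+|A^\Sigma|^2\big)\xi\zeta\Big)-\int_{\partial\Sigma}h^{\partial M}(\n,\n)\,\xi\zeta ,
\]
where $A^\Sigma$ and $h^{\partial M}$ are the second fundamental forms of $\Sigma$ and $\partial M$. The Morse index in the definition of $\mc M(\Lambda,I)$ is the index of $Q$ on variations supported away from $\touch(\Sigma)$.

\begin{definition}
A \emph{Jacobi field} is a function $u\in C^\infty(\Sigma)$ with $Q(u,\zeta)=0$ for all $\zeta\in C^\infty(\Sigma)$. Equivalently,
\[
\Delta_\Sigma u+\big(\ric(\n,\n)+|A^\Sigma|^2\big)u=0\ \text{ on }\Sigma,\qquad
\partial_\nu u=h^{\partial M}(\n,\n)u\ \text{ on }\partial\Sigma .
\]
\end{definition}

Extend $\Sigma$ slightly beyond $\partial\Sigma$ to a smooth hypersurface of $\wti M$. Let $d$ be the signed distance to the extension, with $\nabla d=\n$ on $\Sigma$. Extend $\n$ to a vector field $X$ that is tangent to $\partial M$ near $\partial\Sigma$. After dividing $X$ by $\langle X,\nabla d\rangle$, its flow $\phi_t$ satisfies $d(\phi_t(x))=t$ for $x\in\Sigma$. For a small $\delta\in(0,1)$, the pairs $(x,t)$ are coordinates on
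\[
U=\{\phi_t(x):x\in\Sigma,\ |t|<\delta\},
\]
and $U$ contains a neighborhood of $\Sigma$ in $M$. The \emph{graph} of a function $u$ is the set of points $\phi_{u(x)}(x)$.

\begin{definition}\label{def:conv}
Let $\mc W\subset\Sigma$ be finite. We say that $\Sigma_k\to\Sigma$ \emph{locally smoothly away from $\mc W$ with multiplicity $m$} if every neighborhood of $\Sigma$ contains $\Sigma_k$ for large $k$, and the following holds. Over each compact set $K\subset\Sigma\setminus\mc W$, for large $k$, the hypersurface $\Sigma_k$ is the union of the graphs of functions $u_k^1<\dots<u_k^m$, and these tend to $0$ smoothly on $K$.
\end{definition}

This is the convergence in Theorem \ref{thm:main}. We write $\nabla^\Gamma$ and $\Delta_\Gamma$ for the gradient and Laplacian of a hypersurface $\Gamma$, and $\n_\Gamma$ for a local unit normal.

\begin{lemma}\label{lem:height}
For each $p\in\Sigma$ there is $C_0\ge1$ with the following properties.
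\begin{enumerate}[\rm(a)]
\item On every minimal hypersurface $\Gamma\subset U$,
\begin{equation}\label{eq:lap d}
|\Delta_\Gamma d|\le C_0\big(|d|+|\nabla^\Gamma d|^2\big).
\end{equation}
\item If $p\notin\touch(\Sigma)$, then $|\partial_\nu d|\le C_0|d|$ on $\partial M$ near $p$.
\item If $p\in\touch(\Sigma)$, then $\nabla d(p)=\pm\nu(p)$. Choose the sign of $d$ so that $\nabla d(p)=-\nu(p)$. Then, near $p$,
\begin{equation}\label{eq:touch}
\partial_\nu d\le-\tfrac12\ \text{ on }\partial M,\qquad d\ge-C_0r^2\ \text{ on }M.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\Gamma$ is minimal, $\Delta_\Gamma d=\Delta_{\wti M}d-\nabla^2d(\n_\Gamma,\n_\Gamma)$. The first term vanishes on $\Sigma$, so it is $O(|d|)$. The component of $\n_\Gamma$ orthogonal to $\nabla d$ has length $|\nabla^\Gamma d|$, and $\nabla^2d(\nabla d,\cdot)=0$. So the second term is $O(|\nabla^\Gamma d|^2)$.

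(b) We may assume $p\in\partial\Sigma$. Near $p$, the boundary $\partial M$ is swept out by $\phi_t(\partial\Sigma)$, and $\langle\nabla d,\nu\rangle$ vanishes at $t=0$.

(c) As $\Sigma\subset M$, it is tangent to $\partial M$ at $p$. The first inequality follows by continuity. Let $\rho$ be the signed distance to $\partial M$, positive inside $M$. Then $d-\rho$ and its gradient vanish at $p$, so $d\ge\rho-C_0r^2\ge-C_0r^2$ on $M$.
\end{proof}

Besides the first and second variation formulas and basic linear elliptic theory (Schauder estimates, regularity of weak solutions, the strong maximum principle and Hopf's lemma), we quote two facts.

The first follows from the boundary monotonicity formula \cite[Theorem 3.4]{GLZ} (see also \cite{GJ}). If $\Gamma$ is a free boundary minimal hypersurface and $p\in\partial M$, then
\begin{equation}\label{eq:area}
\area\big(\Gamma\cap B(p;t)\big)\le C(M)\area(\Gamma)\,t^n\qquad\text{for all }t>0 .
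\end{equation}

The second is the local maximum principle \cite[Theorem 9.20]{GT} with exponent $1/2$. Let $u$ be a smooth solution of $a^{ij}u_{ij}+b^iu_i+cu=0$ in a ball $B_{2t}\subset\mathbb R^n$, where $t\le1$, $\frac12\le(a^{ij})\le2$ and $|b|+|c|\le N$. Then
\begin{equation}\label{eq:GT}
\sup_{B_t}|u|\le C(n,N)\Big(t^{-n}\int_{B_{2t}}\sqrt{|u|}\Big)^2 .
\end{equation}

The letters $C$ and $c$ denote positive constants whose values may vary. They may depend on $M$, $\Sigma$, $\Lambda$ and the point $p$ under consideration, but never on $\Gamma$, $k$, $R$ or $\tau$.

\section{Harnack inequalities for the height function}\label{sec:harnack}

\subsection{The maximum principle}
By Lemma \ref{lem:height}, the next lemma applies to both $d$ and $-d$ if $p\notin\touch(\Sigma)$. At a touching point it applies to $d$, with the sign chosen as in (c).

\begin{lemma}\label{lem:max}
Let $p\in\Sigma$, and suppose that $\partial_\nu d\le C_0|d|$ on $\partial M$ near $p$. Then the following holds for all sufficiently small $\epsilon>0$. If $\Gamma\subset U$ is a free boundary minimal hypersurface, $\tau\ge0$, and $d\le\tau$ on $\Gamma\cap\partial B(p;\epsilon)$, then $d\le2\tau$ on $\Gamma\cap B(p;\epsilon)$.
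\end{lemma}

\begin{proof}
Let $\rho$ be the signed distance to $\partial M$ as above if $p\in\partial M$, and let $\rho=0$ otherwise. Put $\varphi=Lr^2+(C_0+2)\rho$, where $L$ is a large constant. If $\epsilon$ is small in terms of $L$, then in $M\cap\overline{B(p;\epsilon)}$ we have
\[
0\le\varphi\le\log2,\qquad|\nabla\varphi|\le C_0+3,\qquad\Delta_\Gamma\varphi\ge nL-C,
\]
and $\partial_\nu\varphi\le-C_0-1$ on $\partial M$. Here and below $C$ is independent of $L$.

It suffices to show that $e^\varphi d|_\Gamma$ has no positive local maximum at a point $y\in B(p;\epsilon)$. Suppose it has one, and set $F=\varphi+\log d$ near $y$. If $y\in\partial\Gamma$, then $0\le\partial_\nu F\le(-C_0-1)+C_0<0$, which is absurd. If $y\notin\partial\Gamma$, then $\nabla^\Gamma F(y)=0$, so $|\nabla^\Gamma d|\le(C_0+3)d$ at $y$. By \eqref{eq:lap d},
\[
0\ge\Delta_\Gamma F=\Delta_\Gamma\varphi+\frac{\Delta_\Gamma d}{d}-\frac{|\nabla^\Gamma d|^2}{d^2}\ge nL-C
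\]
at $y$. This is impossible for large $L$.
\end{proof}

\subsection{One-sided weak Harnack inequality}
At a touching point, the following estimate replaces the missing maximum principle for $-d$. It is proved in \S\ref{sec:proof}.

\begin{theorem}\label{thm:harnack}
Let $p\in\touch(\Sigma)$, with $\nabla d(p)=-\nu(p)$, and let $\Lambda>0$. There are $C,R_0>0$ with the following property. Let $\Gamma\subset U$ be a free boundary minimal hypersurface with $\area(\Gamma)\le\Lambda$. Suppose that $0<R\le R_0$, $0<\tau\le R^2$, and
\begin{enumerate}[\rm(i)]
\item $d\le\tau$ on $\Gamma\cap B(p;4R)$;
\item $|\nabla^\Gamma d|^2\le\frac1{16n}$ on $\Gamma\cap B(p;4R)\setminus B(p;R)$.
\end{enumerate}
Then
\[
\int_{\Gamma\cap B(p;3R)}\sqrt{|d|}\le CR^n\sqrt\tau .
\]
\end{theorem}

\section{Existence of Jacobi fields}\label{sec:jacobi}
In view of the reduction made in \S\ref{sec:pre}, Theorem \ref{thm:main} is a special case of the following statement.

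\begin{theorem}\label{thm:jacobi}
Let $n\ge2$, and let $\Sigma$ be a connected two-sided free boundary minimal hypersurface. Suppose that free boundary minimal hypersurfaces $\Sigma_k$ of area at most $\Lambda$ converge to $\Sigma$, locally smoothly away from a finite set $\mc W$, with multiplicity $m\ge2$. Then $\Sigma$ carries a positive Jacobi field.
\end{theorem}

\begin{proof}
Fix $\epsilon>0$ so small that the balls $B(p;4\epsilon)$, $p\in\mc W$, are disjoint and Lemma \ref{lem:max} holds at each $p\in\mc W$. At touching points we also require that $\epsilon\le R_0$ and that $B(p;4\epsilon)$ misses $\partial\Sigma$. Set
\[
\tau_k=\max\Big\{|d(y)|:y\in\Sigma_k\setminus\bigcup_{p\in\mc W}B(p;\epsilon)\Big\}.
\]
Then $\tau_k\to0$, and $\tau_k>0$ because $m\ge2$. The next lemma is proved in \S\ref{subsec:bounded}.

\begin{lemma}\label{lem:bounded}
There is a constant $C$ such that, for every $i$ and every compact set $K\subset\Sigma\setminus\mc W$, we have $\max_K|u_k^i|\le C\tau_k$ for all large $k$.
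\end{lemma}

{\bf Step 1:} \emph{There is a non-trivial Jacobi field.}

The maximum defining $\tau_k$ is attained on one of the graphs, over a fixed compact set $K_0\subset\Sigma\setminus\mc W$. After passing to a subsequence, it is always attained on the $i$-th graph. By Lemma \ref{lem:graph}, the function $u_k^i$ solves a linear elliptic equation with an oblique boundary condition, and the coefficients converge smoothly to those of the Jacobi problem. Lemma \ref{lem:bounded} and the Schauder estimates give a subsequence along which $u_k^i/\tau_k\to u$ locally smoothly on $\Sigma\setminus\mc W$. The limit satisfies $|u|\le C$, $\max_{K_0}|u|\ge1$, and
\[
Q(u,\zeta)=0\qquad\text{for all }\zeta\in C_c^\infty(\Sigma\setminus\mc W).
\]
Here $\zeta$ need not vanish on $\partial\Sigma$.

Points have zero capacity since $n\ge2$. So there are $\chi_j\in C_c^\infty(\Sigma\setminus\mc W)$ with $0\le\chi_j\le1$ and $\chi_j\to1$ in $H^1(\Sigma)$. We have
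\[
Q(\chi_ju,\chi_ju)=Q(u,\chi_j^2u)+\int_\Sigma u^2|\nabla\chi_j|^2=\int_\Sigma u^2|\nabla\chi_j|^2\to0 .
\]
As $u$ is bounded, it follows that $\chi_ju$ is bounded in $H^1(\Sigma)$, and so $u\in H^1(\Sigma)$. Hence $Q(u,\zeta)=\lim_jQ(u,\chi_j\zeta)=0$ for all $\zeta\in C^\infty(\Sigma)$. By elliptic regularity, $u$ is a Jacobi field on all of $\Sigma$.

\vspace{0.5em}
{\bf Step 2:} \emph{The function $|u|$ is a positive Jacobi field.}

We first show that $\Sigma$ is stable, by the classical argument with a positive solution (cf.\ \cite{FCS}). Let $w_k=u_k^m-u_k^1>0$, and let $Q_k$ be the bilinear form attached to it by Lemma \ref{lem:graph}. For $\zeta\in C_c^\infty(\Sigma\setminus\mc W)$ and large $k$,
\[
Q_k(\zeta,\zeta)=Q_k(\zeta,\zeta)-Q_k\Big(w_k,\frac{\zeta^2}{w_k}\Big)
=\int_\Sigma w_k^2\,a_k\Big(\nabla\frac\zeta{w_k},\nabla\frac\zeta{w_k}\Big)\ge0 ,
\]
because the lower order terms in \eqref{eq:Qk} depend only on the product of the two arguments. Letting $k\to\infty$ gives $Q(\zeta,\zeta)\ge0$. Such functions $\zeta$ are dense in $H^1(\Sigma)$, so $Q\ge0$ on $H^1(\Sigma)$.

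Now $Q(|u|,|u|)=Q(u,u)=0$. Thus $|u|$ minimizes $Q$, and it is therefore a Jacobi field. It is non-negative and non-trivial, so the strong maximum principle and Hopf's lemma show that it is positive on $\Sigma$, including $\partial\Sigma$.
\end{proof}

\begin{remark}\label{rem:one}
Step 1 uses the assumption $m\ge2$ only to know that $\tau_k>0$. If $\tau_k=0$ for a large $k$, then Lemma \ref{lem:max} and Theorem \ref{thm:harnack} (with $R=\epsilon$ and $\tau\downarrow0$) give $d\equiv0$ on $\Sigma_k$, so that $\Sigma_k=\Sigma$. Hence Step 1 also produces a non-trivial Jacobi field when $m=1$ and $\Sigma_k\ne\Sigma$. This is \cite[Theorem 1.2]{GWZ}.
\end{remark}

\subsection{Proof of Lemma \ref{lem:bounded}}\label{subsec:bounded}
If $p\in\mc W\setminus\touch(\Sigma)$, then Lemma \ref{lem:max} gives $|d|\le2\tau_k$ on $\Sigma_k\cap B(p;\epsilon)$. So $|d|\le2\tau_k$ on $\Sigma_k$, except possibly in the balls $B(p;\epsilon)$ with $p\in\mc W\cap\touch(\Sigma)$. Fix such a point $p$, and a point $x\in\Sigma$ with $0<r(x)\le2\epsilon$. By compactness of $K$, it suffices to prove that $|u_k^i|\le C\tau_k$ for large $k$ on a fixed neighborhood of $x$, with $C$ independent of $x$.

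Choose the sign of $d$ so that $\nabla d(p)=-\nu(p)$, and put $R=r(x)/2$. By Lemma \ref{lem:max} and the definition of $\tau_k$, we have $d\le2\tau_k$ on $\Sigma_k\cap B(p;4R)$. For large $k$ we have $2\tau_k\le R^2$. Condition (ii) of Theorem \ref{thm:harnack} also holds for large $k$, since the convergence is smooth on the closed annulus. So that theorem applies to $\Sigma_k$ with $\tau=2\tau_k$.

Let $\mc B(x;t)$ denote the geodesic ball in $\Sigma$. For large $k$, the graph of $u_k^i$ over $\mc B(x;R/2)$ lies in $B(p;3R)$ and has area element at least $1/2$. Hence
\[
\int_{\mc B(x;R/2)}\sqrt{|u_k^i|}\le2\int_{\Sigma_k\cap B(p;3R)}\sqrt{|d|}\le CR^n\sqrt{\tau_k}.
\]
Apply \eqref{eq:GT} to the linear equation of Lemma \ref{lem:graph}, in normal coordinates at $x$. For large $k$ its coefficients satisfy the required bounds with $N$ independent of $x$. We obtain $|u_k^i|\le C\tau_k$ on $\mc B(x;R/4)$. \qed

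\section{Proof of the Harnack inequality}\label{sec:proof}
In this section we prove Theorem \ref{thm:harnack}. We shrink $R_0$ finitely many times, independently of $\Gamma$ and $\tau$. Put
\[
s=4R,\qquad\sigma=\sqrt{r^2+\tau},\qquad D=\Gamma\cap\{\sigma<s\}.
\]
Since $0<\tau\le R^2$, the set $D$ contains $\Gamma\cap B(p;3R)$, and its closure lies in $B(p;4R)$. Moreover, (ii) holds at every point of $D$ where $\sigma\ge s/2$.

\subsection{An almost superharmonic function}
Let $v=2\tau-d$ and $f=\sqrt v$. By (i) and \eqref{eq:touch}, on $\overline D$ we have
\begin{equation}\label{eq:v}
\max\{\tau,|d|\}\le v\le C\sigma^2 .
\end{equation}
We may assume that $v\le1/(4C_0)$. Then \eqref{eq:lap d} and \eqref{eq:v} give
\begin{equation}\label{eq:lap f}
\frac{\Delta_\Gamma f}{f}=-\frac{\Delta_\Gamma d}{2v}-\frac{|\nabla^\Gamma d|^2}{4v^2}
\le C_0-\frac{|\nabla^\Gamma d|^2}{8v^2}\le C_0-c\,\sigma^{-4}|\nabla^\Gamma d|^2 .
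\end{equation}
On $\partial\Gamma\cap D$, by \eqref{eq:touch} and \eqref{eq:v},
\begin{equation}\label{eq:bdry f}
\frac{\partial_\nu f}{f}=-\frac{\partial_\nu d}{2v}\ge\frac1{4v}\ge c\,\sigma^{-2}.
\end{equation}

\subsection{The test function}
Define
\[
\psi=\int_\sigma^st^{1-n}\Big(1-\frac ts\Big)\,dt\quad\text{where }\sigma<s,\qquad\psi=0\quad\text{elsewhere}.
\]
This function is $C^{1,1}$. On $D$ it satisfies
\begin{equation}\label{eq:psi}
0\le\psi\le s\,\sigma^{1-n},\qquad|\nabla\psi|\le\sigma^{1-n},\qquad\psi\ge c\,\sigma^{2-n}\ \text{ if }\sigma\le s/2 .
\end{equation}
For the last bound, integrate only over $[\sigma,3\sigma/2]$.

Let $Y=\frac12\nabla(r^2)$, and let $Y^\top$ and $Y^\perp$ be its components tangent and normal to $\Gamma$. We have $|Y|=r$ and $\dv_\Gamma Y=n+O(r^2)$. Taylor expansion along the geodesic to $p$, where $d$ vanishes, gives $\langle Y,\nabla d\rangle=d+O(r^2)$. This is $O(\sigma^2)$ on $D$ by \eqref{eq:v}. Splitting $\n_\Gamma$ into its components parallel and orthogonal to $\nabla d$, we get $|Y^\perp|\le|\langle Y,\nabla d\rangle|+r|\nabla^\Gamma d|$. Hence
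\begin{equation}\label{eq:Yperp}
|Y^\perp|^2\le C\sigma^4+2\sigma^2|\nabla^\Gamma d|^2 .
\end{equation}

On $D$ we have $\nabla\psi=-\alpha(\sigma)Y$, where $\alpha(\sigma)=\sigma^{-n}-\sigma^{1-n}/s$. This function satisfies
\[
0\le\alpha\le\sigma^{-n},\qquad0\le-\alpha'\le n\sigma^{-n-1},\qquad-n\alpha-\sigma\alpha'=\frac{\sigma^{1-n}}{s}.
\]
Since $\Gamma$ is minimal and $|Y^\top|^2=\sigma^2-\tau-|Y^\perp|^2$, it follows from \eqref{eq:Yperp} that
\begin{equation}\label{eq:lap psi}
\begin{aligned}
\Delta_\Gamma\psi&=-\alpha\dv_\Gamma Y-\frac{\alpha'}{\sigma}|Y^\top|^2\\
&\ge\frac{\sigma^{1-n}}s-C\sigma^{2-n}-n\sigma^{-n-2}\big(\tau+|Y^\perp|^2\big)\\
&\ge\Big(\frac1s-Cs\Big)\sigma^{1-n}-n\tau\sigma^{-n-2}-2n\sigma^{-n}|\nabla^\Gamma d|^2 .
\end{aligned}
\end{equation}

\subsection{Green's identity}
Combining \eqref{eq:lap f}, \eqref{eq:psi} and \eqref{eq:lap psi}, we find on $D$ that
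\[
\Delta_\Gamma\psi-\psi\frac{\Delta_\Gamma f}f\ge\Big(\frac1s-Cs\Big)\sigma^{1-n}-n\tau\sigma^{-n-2}
+\big(c\,\sigma^{-4}\psi-2n\sigma^{-n}\big)|\nabla^\Gamma d|^2 .
\]
Where $\sigma\le s/2$, the last term is non-negative for small $R_0$, because $\sigma^{-4}\psi\ge c\,\sigma^{-n-2}$. Where $\sigma\ge s/2$, condition (ii) shows that it is at least $-\sigma^{-n}/8\ge-\sigma^{1-n}/(4s)$. We may also assume $Cs\le1/(4s)$. Since $\sigma^{1-n}\ge s^{1-n}$, we conclude that
\begin{equation}\label{eq:interior}
f\Delta_\Gamma\psi-\psi\Delta_\Gamma f\ge f\Big(\frac1{2s^n}-n\tau\sigma^{-n-2}\Big)\qquad\text{on }D.
\end{equation}

On $\partial\Gamma\cap D$ we have $|\nabla^\Gamma d|\ge|\partial_\nu d|\ge1/2$, so (ii) forces $\sigma<s/2$ there. By \eqref{eq:bdry f} and \eqref{eq:psi}, for small $R_0$,
\begin{equation}\label{eq:boundary}
f\partial_\nu\psi-\psi\partial_\nu f\le f\big(\sigma^{1-n}-c\,\sigma^{-n}\big)\le0\qquad\text{on }\partial\Gamma\cap D .
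\end{equation}

The vector field $f\nabla^\Gamma\psi-\psi\nabla^\Gamma f$, extended by zero outside $D$, is Lipschitz on $\Gamma$. By the divergence theorem and \eqref{eq:boundary}, the left side of \eqref{eq:interior} has non-positive integral over $D$. Since $f\le C\sigma$, this gives
\[
\frac1{2s^n}\int_Df\le n\tau\int_Df\sigma^{-n-2}\le C\tau\int_D\sigma^{-n-1}.
\]
Finally, split $D$ into the sets where $2^j\sqrt\tau\le\sigma<2^{j+1}\sqrt\tau$, for $j\ge0$. By \eqref{eq:area},
\[
\int_D\sigma^{-n-1}\le C\sum_{j\ge0}\big(2^{j+1}\sqrt\tau\big)^n\big(2^j\sqrt\tau\big)^{-n-1}\le\frac C{\sqrt\tau}.
\]
Thus $\int_Df\le Cs^n\sqrt\tau$. As $f\ge\sqrt{|d|}$ and $D\supset\Gamma\cap B(p;3R)$, Theorem \ref{thm:harnack} follows. \qed

\appendix
\section{Minimal graph functions}\label{sec:graph}
We keep the notation of Definition \ref{def:conv}. Let $\Omega\subset\subset\Sigma\setminus\mc W$ be a relatively open set, which may meet $\partial\Sigma$.

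\begin{lemma}\label{lem:graph}
Let $w_k$ be either $u_k^i$ or $u_k^m-u_k^1$. For large $k$ there is a symmetric bilinear form
\begin{equation}\label{eq:Qk}
Q_k(\xi,\zeta)=\int_\Omega\Big(a_k(\nabla\xi,\nabla\zeta)+\langle b_k,\nabla(\xi\zeta)\rangle+c_k\,\xi\zeta\Big)
\end{equation}
such that $Q_k(w_k,\zeta)=0$ for all $\zeta\in C_c^\infty(\Omega)$. The coefficients converge smoothly on $\overline\Omega$, and $a_k$ tends to the metric of $\Sigma$. The limiting form agrees with $Q$ whenever one argument is compactly supported in $\Omega$.
\end{lemma}

\begin{proof}
The area of the graph of $u$ over $\Omega$ is $\mc A(u)=\int_\Omega F(x,u,\nabla u)$, where $F(x,z,q)$ is smooth and $F(x,0,q)=\sqrt{1+|q|^2}$. The flow $\phi_t$ keeps $\partial\Sigma$ in $\partial M$. Hence $0$ and each $u_k^i$ are critical points of $\mc A$ for all variations $\zeta\in C_c^\infty(\Omega)$. By the second variation formula, $D^2\mc A(0)=Q$ on such variations.

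In both cases $w_k$ is the difference of two critical points, say $\hat u_k+w_k$ and $\hat u_k$, and these tend to $0$ smoothly. Put
\[
Q_k=\int_0^1D^2\mc A(\hat u_k+tw_k)\,dt .
\]
Then $Q_k(w_k,\zeta)=D\mc A(\hat u_k+w_k)\zeta-D\mc A(\hat u_k)\zeta=0$. This form has the shape \eqref{eq:Qk}, with $a_k$, $b_k$, $c_k$ the averages over $t$ of $F_{qq}$, $F_{qz}$, $F_{zz}$. These converge smoothly to their values at $(x,0,0)$.
\end{proof}

\begin{thebibliography}{BLPS}

\bibitem[ACS]{ACS} L.~Ambrozio, A.~Carlotto and B.~Sharp, \emph{Compactness analysis for free boundary minimal hypersurfaces}, Calc. Var. Partial Differential Equations \textbf{57} (2018), Paper No.~22.

\bibitem[BLPS]{BLPS} C.~Bellettini, M.~M.-C.~Li, D.~Parise and L.~Sarnataro, \emph{Regularity and compactness theory of stable free-boundary minimal hypersurfaces}, arXiv:2610.09596.

\bibitem[FCS]{FCS} D.~Fischer-Colbrie and R.~Schoen, \emph{The structure of complete stable minimal surfaces in $3$-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

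\bibitem[FL]{FL} A.~Fraser and M.~M.-C.~Li, \emph{Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary}, J. Differential Geom. \textbf{96} (2014), 183--200.

\bibitem[GT]{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem[GJ]{GJ} M.~Gr\"uter and J.~Jost, \emph{Allard type regularity results for varifolds with free boundaries}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{13} (1986), 129--169.

\bibitem[GLZ]{GLZ} Q.~Guang, M.~M.-C.~Li and X.~Zhou, \emph{Curvature estimates for stable free boundary minimal hypersurfaces}, J. Reine Angew. Math. \textbf{759} (2020), 245--264; arXiv:1611.02605.

\bibitem[GWZ]{GWZ} Q.~Guang, Z.~Wang and X.~Zhou, \emph{Compactness and generic finiteness for free boundary minimal hypersurfaces, I}, Pacific J. Math. \textbf{310} (2021), 85--114; arXiv:1803.01509.

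\bibitem[MS]{MS} J.~H.~Michael and L.~M.~Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb R^n$}, Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.

\bibitem[Mo]{Mo} J.~Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{14} (1961), 577--591.

\bibitem[Sh]{Sh} B.~Sharp, \emph{Compactness of minimal hypersurfaces with bounded index}, J. Differential Geom. \textbf{106} (2017), 317--339.

\bibitem[Si]{Si} L.~Simon, \emph{A strict maximum principle for area minimizing hypersurfaces}, J. Differential Geom. \textbf{26} (1987), 327--335.

\bibitem[Wa]{Wa} Z.~Wang, \emph{Compactness and generic finiteness for free boundary minimal hypersurfaces (II)}, arXiv:1906.08485.

\bibitem[Wh]{Wh} B.~White, \emph{Curvature estimates and compactness theorems in $3$-manifolds for surfaces that are stationary for parametric elliptic functionals}, Invent. Math. \textbf{88} (1987), 243--256.

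\end{thebibliography}
\end{document}
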